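\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Invariant random graphs with prescribed iid degrees and optimal moments on all transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $G$ be an infinite transitive graph in which balls of radius $r$ have $V(r)$ vertices, and let $D$ be a non-negative integer-valued random variable. We consider invariant simple random graphs on the vertices of $G$ with iid degrees distributed as $D$. An edge of length $r$ is given the cost $\varphi(V(r))$, where $\varphi\geq 1$ is non-decreasing and doubling. We show that the expected cost per vertex can be made finite if and only if $\E[D\varphi(D)]<\infty$. For the total edge length, this was proved by Deijfen and Jonasson on $\Z$, and by Jonasson under a growth assumption on $G$, which is not needed here. We also bound the tail of the edge lengths in one model that serves for all such costs, and we determine exactly when finite cost can be achieved without global randomization. On $\Z$, finite mean total length is possible in this stronger sense if and only if $D$ has finite second moment and is almost surely even.
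\end{abstract}

\section{Introduction}

\noindent The degrees in real networks are often far more variable than those of a sparse Erd\H{o}s-R\'{e}nyi graph, and much work has therefore gone into random graphs whose degree distribution $F$ can be chosen freely. The usual construction is the configuration model, where each vertex receives an $F$-distributed number of half-edges, or stubs, and the stubs are paired uniformly. This pairing ignores where the vertices are. If they have positions in space, one would like the edges to be short, and the question is how short $F$ allows them to be.\medskip

\noindent Deijfen and Meester (2006) raised this question for stationary graphs on $\Z$. Deijfen and Jonasson (2006) showed that the total length $T$ of the edges at a vertex can have finite mean precisely when $D\sim F$ has finite second moment, and Deijfen (2009) obtained the corresponding result for Poisson points in $\mathbb{R}^k$. The most general result is due to Jonasson (2009), who replaced $\Z$ by a transitive graph $G$. Write $V(r)$ for the number of vertices in a ball of radius $r$, and let $R(n)=\min\{r:V(r)>n\}$. Jonasson proved that $\E[T]<\infty$ is possible if and only if $\E[DR(D)]<\infty$, provided that $V(r)$ either grows polynomially or is at least of order $\exp(r^c)$ for some $c>0$. That one of these alternatives always holds is a form of Grigorchuk's gap conjecture, which is open even for Cayley graphs; see Grigorchuk (2026).\medskip

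\noindent In this paper we remove the growth assumption, and replace the mean length by any cost that is doubling as a function of the volume. Throughout, $G$ is an infinite, connected, locally finite, transitive graph with vertex set $X$, graph distance $d$, balls $B(x,r)$ and a fixed vertex $o$. A \emph{model} is a simple random graph on $X$ whose law is invariant under $\mathrm{Aut}(G)$ and whose degrees $\{D_x\}$ are iid with distribution $F$. The length of an edge $e=\{x,y\}$ of a model is $|e|=d(x,y)$. A \emph{gauge} is a non-decreasing function $\varphi:\{1,2,\ldots\}\to[1,\infty)$ such that $\varphi(2n)\leq K\varphi(n)$ for some $K$ and all $n$. The cost at $o$ is
$$
T_\varphi=\sum_{e\ni o}\varphi\big(V(|e|)\big).
$$
The function $R$ is a gauge. Indeed, three disjoint balls along a geodesic show that $V(3r+1)\geq 3V(r)$, whence $R(2n)\leq 4R(n)$. Since $R(V(r))=r+1$, we have $T\leq T_R\leq 2T$.\medskip

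\noindent In a simple graph, the $i$th shortest edge at $o$ satisfies $V(|e|)>i$. Hence
\begin{equation}\label{eq:lower}
T_\varphi\geq\sum_{i=1}^{D_o}\varphi(i)\geq \frac{D_o\,\varphi(D_o)}{2K},
\end{equation}
where $0\cdot\varphi(0)$ is read as $0$. Our main result is that there is no other obstruction.

\begin{theorem}\label{th:main}
For every $G$, every $F$ and every gauge $\varphi$, there is a model with $\E[T_\varphi]<\infty$ if and only if $\E[D\varphi(D)]<\infty$. In particular, on every $G$, there is a model with $\E[T]<\infty$ if and only if $\E[DR(D)]<\infty$.
\end{theorem}

\noindent For example, let $s>0$. On $\Z^k$, the sum $\sum_{e\ni o}|e|^s$ can have finite mean if and only if $\E[D^{1+s/k}]<\infty$. On the $(k+1)$-regular tree, $k\geq 2$, the sum $\sum_{e\ni o}\exp(s|e|)$ can have finite mean if and only if $\E[D^{1+s/\log k}]<\infty$.\medskip

\noindent The next result gives one model that works for all gauges. Let $N(r)$ be the number of edges at $o$ that are longer than $r$, let $\bar D_n$ be the average of $n$ independent copies of $D$, and set $V(t)=V(\lfloor t\rfloor)$ for real $t$. We call a model a \emph{factor model} if it is a measurable equivariant function of the degrees and of iid uniform \emph{labels} on the vertices, the labels being independent of the degrees. Global randomization, such as the coin tosses of Deijfen and Jonasson (2006), is then not allowed. Unimodularity, which holds for all Cayley graphs, is recalled in Section 2.

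\begin{theorem}\label{th:tail}
Assume that $\E[D]<\infty$. There are constants $\kappa,C>0$ and a model such that, for all $r\geq 0$,
\begin{equation}\label{eq:psi}
\E[N(r)]\leq C\Psi(r),\qquad\mbox{where }\ \Psi(r)=\E\big[(\bar D_{V(r)}-\E[D]-\kappa)^+\big]+e^{-\kappa V(\kappa r)}.
\end{equation}
This model satisfies $\E[N(r)]\leq C_\beta\,\E\big[D\min\{1,D/V(r)\}^\beta\big]$ for every $\beta\geq 1$, and $\E[T_\varphi]<\infty$ for every gauge with $\E[D\varphi(D)]<\infty$. If $G$ is unimodular and does not have two ends, it can be taken to be a factor model.
\end{theorem}

\noindent Every model has $\E[N(r)]\geq\E[(D-V(r))^+]$. So if $P(D>n)$ is of order $n^{-\tau}$ with $\tau>1$, the optimal order of $\E[N(r)]$ is exactly $V(r)^{1-\tau}$, on every $G$. If $D$ has an exponential moment, (\ref{eq:psi}) gives a bound $Ce^{-cV(cr)}$, while every model has $\E[N(r)]\geq P(D\geq 1)P(D=0)^{V(r)}$. When $0<P(D=0)<1$, these bounds match up to the constant in the exponent if $G$ has polynomial growth. On other graphs they match only up to a dilation of $r$, and we have not been able to remove it. We also leave open whether the single model of Theorem \ref{th:tail} can be a factor model when $G$ is not unimodular.\medskip

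\noindent For a given gauge, however, the factor question has a complete answer. If $G$ has two ends, then $X$ splits into finite \emph{blocks} $X_n$, $n\in\Z$, such that automorphisms act on the indices by maps $n\mapsto\pm n+k$ and all translations occur; see Section 2. On $\Z$, the blocks are single vertices.

\begin{theorem}\label{th:factor}
Let $\varphi$ be a gauge with $\E[D\varphi(D)]<\infty$. There is a factor model with $\E[T_\varphi]<\infty$ if and only if at least one of the following holds:
\begin{itemize}
\item[(a)] $G$ does not have two ends;
\item[(b)] $\liminf_{n\to\infty}\varphi(n)/n=0$;
\item[(c)] $G$ has two ends and the total degree of a block is almost surely even.
\end{itemize}
\end{theorem}

\noindent Several ingredients come from earlier work. The plan of attaching the vertices of high degree to vertices of low degree, and then solving a bounded problem, is that of Deijfen and Jonasson (2006). For one-color matchings of Poisson points, Holroyd et al.\ (2009) found both the failure of finite mean for factors in one dimension and the removal of parity defects along a one-ended tree. Our high vertices are served by a version of the algorithm of Gale and Shapley (1962), which was used for spatial allocation by Hoffman et al.\ (2006). In our version rejected proposers are promoted, as in Kir\'{a}ly (2011) and Kavitha (2014) and as in the auction of Bertsekas (1988). Combining expansion with mass transport to analyze a matching goes back to Lyons and Nazarov (2011). Spinka and Yakir (2026) used it to obtain two-color factor matchings with tail $e^{-cV(r)}$ on non-amenable unimodular graphs. The main new step here is Lemma \ref{lemma:key}, which controls the auction by a single large deviation quantity, with no assumption on growth, amenability or unimodularity.\medskip

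\noindent Section 2 treats bounded degrees, and Section 3 describes the auction. Theorems \ref{th:main} and \ref{th:tail} are proved in Section 4, and Theorem \ref{th:factor} in Section 5.

\section{A model for bounded degrees}

\noindent We begin with some conventions and known facts. The letters $c,c'$ and $C$ denote positive constants that may change from line to line. Since $V(r)\geq r+1$ and $V(r+s)\leq V(r)V(s)$, the volume $V(r)$ is bounded by a polynomial in $V(cr)$. Hence, for any $c,\beta>0$,
\begin{equation}\label{eq:growth}
\sum_{s\geq r}V(s)^\beta e^{-cV(cs)}\leq Ce^{-c'V(c'r)}.
\end{equation}

\noindent A label can be split into countably many independent labels, and each step below uses fresh ones. Labels order the vertices, so all ties can be broken and all finite choices made equivariantly. They also yield a maximal independent set in any equivariantly defined graph of bounded degree on a subset of $X$. Following Luby (1986), in each of infinitely many rounds one adds every eligible vertex whose fresh label is smaller than those of its eligible neighbors.\medskip

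\noindent Let $\mu(x)$ be the left Haar measure of the stabilizer of $x$ in $\Gamma=\mathrm{Aut}(G)$. The ratios $\mu(x)/\mu(y)$ are $\Gamma$-invariant, and $G$ is \emph{unimodular} if $\mu$ is constant, in which case we take $\mu\equiv 1$. The \emph{mass transport principle} (Benjamini et al.\ 1999; Lyons and Peres 2016, Section 8.2) states that, if $f\geq 0$ is a random function on $X\times X$ with diagonally invariant expectation, then
\begin{equation}\label{eq:mtp}
\E\sum_y f(o,y)=\E\sum_x f(x,o)\frac{\mu(x)}{\mu(o)}.
\end{equation}

\noindent If $G$ does not have two ends, then $V(r)\geq cr^2$. This is a consequence of the theorems of Gromov and Trofimov; see Woess (2000, Theorem 5.11). If $G$ has two ends, then $\Gamma$ has a compact open normal subgroup with quotient $\Z$ or the infinite dihedral group (Abels 1974; Kr\"{o}n and M\"{o}ller 2008). The image of the stabilizer of $o$ in the quotient has order at most two. So the quotient has a faithful isometric action on $\Z$, containing all translations, in which this image fixes $0$. Putting $\gamma o$ in the block with index $\gamma(0)$ gives the blocks of Section 1. Such a graph is unimodular, and $V(r)$ is of order $r+1$.\medskip

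\noindent When $G$ has two ends, let $d'(x,y)=|m-n|$ for $x\in X_m$ and $y\in X_n$. Otherwise let $d'=d$. In both cases $d'\leq Cd$ and $d\leq C(d'+1)$, and a $d'$-ball of radius $r$ has size comparable to $V(r)$.

\begin{prop}\label{prop:bounded}
Let $M\geq 1$ and $p>0$. Suppose that the vertices are blue independently with probability $p$, that $D'_x\in\{0,\ldots,M\}$ with $D'_x\geq 1$ at blue vertices, and that the joint law of the blue set and $\{D'_x\}$ is invariant. Then an equivariant randomized rule produces a simple graph with degrees $\{D'_x\}$ and
$$
\E[N(r)]\leq Ce^{-cV(cr)},
$$
where $c$ and $C$ depend only on $G$, $M$ and $p$. Unless $G$ has two ends, the rule uses no randomness other than labels.
\end{prop}

\noindent The edges will be drawn inside finite cells, after their degree sums have been made even. The following two lemmas provide the cells and an order in which to treat them. Two cells are called \emph{adjacent} if their $d'$-distance is 1.

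\begin{lemma}\label{lemma:cells}
Using the blue set and labels, $X$ can be partitioned equivariantly into finite cells, each with at least $L=M^2+M+2$ blue vertices, so that the following holds. Let $W$ be the largest $d$-diameter of a union $A_1\cup A_2\cup A_3$ of cells, where $o\in A_1$ and consecutive cells are equal or adjacent. Then $P(W>r)\leq Ce^{-cV(cr)}$. If $G$ has two ends, each cell is a union of consecutive blocks.
\end{lemma}

\noindent\textbf{Proof:} Balls in this proof are $d'$-balls. Let $B_x$ be the smallest ball around $x$ with at least $L$ blue vertices, and let $\rho(x)$ be its radius. A binomial estimate gives $P(\rho(x)\geq t)\leq Ce^{-cV(t)}$. For $t=0,1,\ldots$ in turn, select a maximal family of balls $B_x$ with $\rho(x)=t$ that are disjoint from each other and from those already selected. Every $B_x$ then meets a selected ball. Assign each vertex to the nearest selected ball, breaking ties by the labels of the centers. A cell consists of the vertices assigned to one ball. It contains that ball, and in the two-ended case it is an interval of blocks.

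If $x$ lies in the cell of $B_u$, then $d'(x,u)\leq\rho(x)+\rho(u)$. By (\ref{eq:growth}) and Borel-Cantelli, $\rho(x)\leq d'(o,x)/2$ for all but finitely many $x$, so the cells are finite. If $z$ maximizes $\rho$ on $A_1\cup A_2\cup A_3$, this union has $d'$-diameter at most $12\rho(z)+2$. Hence $W>r$ implies that $C(\rho(z)+1)\geq\max\{r,d(o,z)\}$ for some $z$. A union bound over $z$ and (\ref{eq:growth}) finish the proof.\hfill$\Box$\medskip

\noindent In the unimodular case, the next lemma also follows from the one-ended spanning forests of Conley et al.\ (2021). We include a direct proof.

\begin{lemma}\label{lemma:height}
If $G$ does not have two ends, the labels determine equivariantly a function $h:X\to\{0,1,\ldots\}$ such that every $x$ has a neighbor $g(x)$ with $h(g(x))>h(x)$.
\end{lemma}

\noindent\textbf{Proof:} First let $G$ be unimodular. For $k\geq 0$, let $Z_k$ be a maximal set of vertices at mutual distances at least $2^k$, so that $Z_0=X$. From each point of $Z_k$ draw a shortest path to $Z_{k+1}$, and call it a $k$-path. It has at most $2^{k+1}$ vertices. For $k\geq 1$, a ball of radius $2^{k-1}-1$ contains at most one point of $Z_k$, so $P(o\in Z_k)\leq C4^{-k}$. By (\ref{eq:mtp}), $o$ lies on a $k$-path with probability at most $C2^{-k}$. Hence there is a largest $k=k(x)$ for which $x$ lies on a $k$-path. Let $j(x)$ be the least number of steps from $x$ to the end of such a path. The endpoint lies on a $(k+1)$-path, so $1\leq j(x)<2^{k+1}$. The next vertex on a minimizing path has either a larger $k$, or the same $k$ and a smaller $j$. Thus $h(x)=2^{k(x)+2}-j(x)$ works.

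If $G$ is not unimodular, there is a $\lambda<1$ such that each $x$ has the same number $k\geq 1$ of neighbors $y$ with $\mu(y)=\lambda\mu(x)$. Let $x$ pick one of them uniformly as its parent $g(x)$. By (\ref{eq:mtp}), each vertex is a possible parent of $\lambda k$ vertices, so the expected number of descendants in generation $n$ is $\lambda^n$. Let $h(x)$ be the number of generations of descendants of $x$, which is almost surely finite.\hfill$\Box$\medskip

\noindent\textbf{Proof of Proposition \ref{prop:bounded}:} A \emph{transfer} from a cell $A$ to another cell $A'$ lowers the degree of a blue vertex of $A$ by one and places a copy of that vertex, with degree one, in $A'$. Suppose that we have a system of transfers with the following properties:
\begin{itemize}
\item[1.] Each cell makes at most two transfers, from different vertices, and receives finitely many.
\item[2.] There is at most one transfer between any two cells.
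\item[3.] After the transfers, the degree sum in each cell is even.
\end{itemize}
Each cell then contains at least $M^2+M$ positive degrees $d_1\geq d_2\geq\ldots$, all at most $M$. By Erd\H{o}s and Gallai (1960), they are the degrees of a simple graph if $\sum_{i\leq k}d_i\leq k(k-1)+\sum_{i>k}\min\{d_i,k\}$ for all $k$. For $k>M$ the first term on the right suffices, and for $k\leq M$ the second does. Choose such a graph in each cell, and identify the copies with their originals. No vertex occurs twice in one cell and, by 1 and 2, no two vertices occur together in two cells. So the result is a simple graph with degrees $\{D'_x\}$. If all transfers are between adjacent cells, the edges at $o$ have length at most $W$, and Lemma \ref{lemma:cells} gives the stated bound. It remains to find the transfers.

Suppose that $G$ does not have two ends. For a cell $A$, let $x_A$ maximize $h$ on $A$, and call the cell of $g(x_A)$ the \emph{target} of $A$. The target is adjacent to $A$ and has a strictly larger maximum of $h$, and each cell is the target of finitely many cells. Treat the cells in increasing order of $h(x_A)$. A cell makes a transfer to its target if and only if its degree sum, including the copies it has received, is odd. Properties 1--3 then hold.

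Suppose that $G$ has two ends. List the cells in order as $A_i$, $i\in\Z$, and let $\sigma_i$ be the sum of $D'_x$ over $A_i$. The equations
\begin{equation}\label{eq:parity}
t_{i-1}+t_i\equiv\sigma_i\pmod 2,\qquad i\in\Z,
\end{equation}
have exactly two solutions in $\{0,1\}^{\Z}$. Pick one by a fair coin. Whenever $t_i=1$, make one transfer between $A_i$ and $A_{i+1}$, in a direction decided by the labels. Again 1--3 hold.\hfill$\Box$

\section{A model for unbounded degrees}

\noindent Assume from now on that $0<\E[D]<\infty$. For an integer $M$, put
$$
p=\tfrac12P(1\leq D\leq M),\qquad \alpha=p/128,\qquad \xi_x=D_x\ind\{D_x>M\},\qquad\varepsilon=\E[\xi_o].
$$
Fix $M$ so large that $p>0$ and $\varepsilon\leq\alpha/2$. A vertex $x$ with $D_x>M$ is called \emph{high} and carries $\xi_x$ stubs. Each vertex with $1\leq D_x\leq M$ is colored \emph{red} or \emph{blue} by its own fair coin, so that each color has density $p$. The stubs of the high vertices will be attached to distinct red vertices.\medskip

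\noindent Let $B^+(x,r)=\{y\in B(x,r):\mu(y)\leq\mu(x)\}$, and write $U(r)$ for the size of this set. In the unimodular case it is the whole ball. By (\ref{eq:mtp}), for every $y$,
\begin{equation}\label{eq:U}
\sum_{x:\,y\in B^+(x,r)}\frac{\mu(x)}{\mu(y)}=U(r).
\end{equation}
All terms are at least 1, so at most $U(r)$ vertices $x\in B(y,r)$ have $\mu(x)\geq\mu(y)$. Hence $2U(r)\geq V(r)$.\medskip

\noindent The auction depends on a sequence of integer radii $r_0\leq r_1\leq\ldots$, to be chosen later. Each stub has a \emph{rank}, initially $0$, and a stub at $x$ with rank $\ell$ has the \emph{bid} $2^\ell\mu(x)$. Each red vertex $y$ holds at most one stub. Its \emph{price} $\Pi(y)$ is the bid of that stub, and $\Pi(y)=0$ if $y$ holds none or is not red. Initially all stubs are free. Each round consists of two steps.
\begin{itemize}
\item[1.] Every free stub, at $x$ and with rank $\ell$ say, looks for a red vertex in $B^+(x,r_\ell)$ whose price is strictly less than its bid. If there are such vertices, it proposes to one of them. If not, its rank increases by one.
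\item[2.] Every red vertex that has received proposals takes one with the highest bid. The other proposers stay free, and the stub previously held, if any, becomes free and keeps its rank.
\end{itemize}
Ranks are at most $t$ after $t$ rounds, so a vertex receives finitely many proposals per round. Ranks and prices never decrease. Only ratios of $\mu$ matter, so the procedure is equivariant.\medskip

\noindent We say that the auction \emph{settles} if, almost surely, each rank and each price stays bounded. A stub of rank $\ell$ held by $y$ bids at least $2^\ell\mu(y)$, so below any bound the price of $y$ has only finitely many possible values. The price rises strictly in each round in which $y$ receives a proposal. If the auction settles, each vertex therefore receives finitely many proposals, each stub makes finitely many, and each stub is eventually held forever.\medskip

\noindent Given an auction that settles, the model is completed as follows. Join each high vertex to the red vertices that finally hold its stubs, and call these edges \emph{auction edges}. Then apply Proposition \ref{prop:bounded} to the remaining degrees $D'_x$. These vanish at high vertices, and are unchanged at blue ones. The auction edges are distinct and each has a high endpoint, whereas the other edges have none, so the graph is simple. We call it the \emph{auction model}. It is a factor model unless $G$ has two ends.

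\section{The mean cost per vertex}

\noindent Let $\Psi$ be as in (\ref{eq:psi}). It increases when $\kappa$ decreases, and we fix $\kappa>0$, depending only on $G$ and $F$, small enough for the estimates below. For any integrable iid sequence, the average of $n+1$ terms is the mean of the $n+1$ averages that omit one term. So the expectation of a convex function of the average is non-increasing in $n$. Hence $\Psi$ is non-increasing, and by the law of large numbers it tends to $0$.\medskip

\noindent For a non-decreasing function $w\geq 0$ on the non-negative integers, put
$$
I(w)=w(0)+\sum_{r\geq 0}\big(w(r+1)-w(r)\big)\Psi(r).
$$
We call $w$ a \emph{weight} if it is also positive and unbounded and $I(w)<\infty$. Since $\Psi(r)\to 0$, weights exist, and we fix one, $w_0$.

\begin{prop}\label{prop:auction}
There is a constant $C_0=C_0(G,F)$ with the following properties.
\begin{itemize}
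\item[(i)] For every weight $w$, the radii can be chosen so that the auction settles and the auction model has $\E\sum_{e\ni o}w(|e|)\leq C_0I(w)$.
\item[(ii)] If $G$ is unimodular, the radii can be chosen so that the auction settles and the auction model has $\E[N(r)]\leq C_0\Psi(r)$ for all $r$.
\end{itemize}
\end{prop}

\noindent The proof rests on two lemmas. Put $a=8\alpha=p/16$.

\begin{lemma}\label{lemma:ld}
Let $U=U(r)$, and let $c_z\in[0,1/U]$, $z\in X$, be constants, finitely many of them non-zero, with $\sum_zc_z\leq 2$. Then
$$
\E\Big[\xi_o\,\ind\Big\{\sum_zc_z\xi_z>a\Big\}\Big]\leq C\Psi(r).
$$
\end{lemma}

\noindent\textbf{Proof:} Let $\bar\xi_n$ be the average of $n$ independent copies of $\xi_o$, and put $\psi(n)=\E[(\bar\xi_n-\alpha)^+]$. On the event in question, either $\xi_o>4\alpha U$ or $Y=\sum_{z\neq o}c_z\xi_z>4\alpha$. For $t\geq 0$, the function $s\mapsto(s-t)^+$ is superadditive on $[0,\infty)$, so
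$$
\E\big[\xi_o\ind\{\xi_o>4\alpha U\}\big]\leq 2\E[(\xi_o-2\alpha U)^+]\leq 2\psi(2U).
$$
The vector $(Uc_z)$ is a convex combination of $0$-$1$ vectors with at most $2U$ ones. By convexity, $\E[(Y-2\alpha)^+]\leq 2\psi(2U)$, so that $P(Y>4\alpha)\leq\psi(2U)/\alpha$. Since $Y$ is independent of $\xi_o$ and $\varepsilon\leq\alpha$, the expectation in the lemma is at most $3\psi(2U)\leq 3\psi(V(r))$.

To compare $\psi$ with $\Psi$, note that $\bar D_n-\bar\xi_n$ is an average of iid variables in $[0,M]$ with mean $\E[D]-\varepsilon$. Outside an event of probability at most $e^{-cn}$ it is at least $\E[D]-\varepsilon-\alpha/4$, and then $\bar\xi_n-\alpha\leq\bar D_n-\E[D]-\alpha/4$. On the exceptional event, the same inequality holds after adding $\E[D]$ on the right. Thus $\psi(n)\leq\E[(\bar D_n-\E[D]-\alpha/4)^+]+Ce^{-cn}$.\hfill$\Box$\medskip

\noindent Now stop the auction after a finite number of rounds. Let $m_\ell$ be the expected number of stubs at $o$ with rank at least $\ell$, and let
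$$
\Lambda=\E\sum_{\text{stubs at }o}2^{\text{rank}}=\varepsilon+\sum_{\ell\geq 0}2^\ell m_{\ell+1},
$$
which is finite. If each held stub sends the mass $2^{\text{rank}}$ to its holder, (\ref{eq:mtp}) gives
\begin{equation}\label{eq:price}
\E[\Pi(o)/\mu(o)]\leq\Lambda.
\end{equation}
If $G$ is unimodular, sending unit mass from each held stub of rank at least $\ell$ gives
\begin{equation}\label{eq:price2}
P(\Pi(o)\geq 2^\ell)\leq m_\ell.
\end{equation}

\begin{lemma}\label{lemma:key}
There is a constant $C_1$, independent of the radii and of the number of rounds, such that
\begin{equation}\label{eq:key1}
\Lambda\leq 2\varepsilon+2C_1\sum_{\ell\geq 0}2^\ell\Psi(r_\ell).
\end{equation}
If $G$ is unimodular, then also, for all $\ell$,
\begin{equation}\label{eq:key2}
m_{\ell+1}\leq m_\ell/8+C_1\Psi(r_\ell).
\end{equation}
\end{lemma}

\noindent\textbf{Proof:} Write $U_\ell=U(r_\ell)$. Fix a vertex $y$. A \emph{claim} on $y$ is a pair $(x,\ell)$ with $y\in B^+(x,r_\ell)$. Its \emph{size} is $\xi_x/U_\ell$, and its \emph{class} is
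$$
j=\ell+\big\lfloor\log_2(\mu(x)/\mu(y))\big\rfloor\geq\ell.
$$
The \emph{load} of the claim is the total size of all claims $(z,k)$ on $y$ that have the same class and $k\geq\ell$. The claim is \emph{light} if its load is at most $a$, and \emph{heavy} otherwise. We need two observations.

First, the light claims on $y$ in a given class have total size at most $a$. Indeed, they are all counted in the load of a light claim in that class with minimal $\ell$.

Second, the load of $(x,\ell)$ has the form $\sum_zc_z\xi_z$ with finitely many non-zero deterministic coefficients $c_z\leq 1/U_\ell$, since each $z$ has at most one claim in the class. A claim $(z,j-s)$ of class $j$ has $\mu(z)/\mu(y)\geq 2^s$. By (\ref{eq:U}) there are at most $2^{-s}U_{j-s}$ such claims, so $\sum_zc_z\leq\sum_{s\geq 0}2^{-s}=2$. Lemma \ref{lemma:ld} therefore gives
\begin{equation}\label{eq:heavy}
\E\big[\xi_x\ind\{(x,\ell)\mbox{ is a heavy claim on }y\}\big]\leq C\Psi(r_\ell).
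\end{equation}

Suppose that some stub at $o$ has rank greater than $\ell$. At the time of its promotion from rank $\ell$, every red $y\in B^+(o,r_\ell)$ had $\Pi(y)\geq 2^\ell\mu(o)$, and this remains true later. Let $E_\ell$ be the event that $B^+(o,r_\ell)$ has fewer than $pU_\ell/2$ red vertices. Then
$$
m_{\ell+1}\leq\E[\xi_o\ind_{E_\ell}]+\frac2p\,\E\sum_{y\in B^+(o,r_\ell)}\frac{\xi_o}{U_\ell}\ind\{\Pi(y)\geq 2^\ell\mu(o)\}.
$$
The colors of the other vertices are independent of $\xi_o$, so the first term is at most $Ce^{-cV(r_\ell)}$. In the second term we use (\ref{eq:heavy}) for those $y$ on which $(o,\ell)$ is heavy. This gives
\begin{equation}\label{eq:rec}
m_{\ell+1}\leq C_1\Psi(r_\ell)+\frac2p\,q_\ell,
\end{equation}
where $q_\ell=\E\sum_yf_\ell(o,y)$ and
$$
f_\ell(x,y)=\frac{\xi_x}{U_\ell}\ind\big\{(x,\ell)\mbox{ is a light claim on }y,\ \Pi(y)\geq 2^\ell\mu(x)\big\}.
$$
By (\ref{eq:mtp}),
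$$
\sum_\ell 2^\ell q_\ell=\E\sum_{x,\ell}f_\ell(x,o)\frac{2^\ell\mu(x)}{\mu(o)}.
$$
For a claim on $o$ of class $j$, the last fraction lies in $[2^j,2^{j+1})$, and the claim can contribute only if $2^j\leq\Pi(o)/\mu(o)$. The first observation and (\ref{eq:price}) now yield
$$
\sum_\ell 2^\ell q_\ell\leq\E\sum_{j\geq 0:\,2^j\leq\Pi(o)/\mu(o)}2^{j+1}a\leq 4a\Lambda.
$$
Multiply (\ref{eq:rec}) by $2^\ell$ and sum. Since $8a/p=1/2$, we get $\Lambda\leq\varepsilon+C_1\sum_\ell2^\ell\Psi(r_\ell)+\Lambda/2$, and (\ref{eq:key1}) follows because $\Lambda$ is finite.

If $G$ is unimodular, the class of a claim $(x,\ell)$ is $\ell$. Then (\ref{eq:mtp}), the first observation and (\ref{eq:price2}) give $q_\ell\leq aP(\Pi(o)\geq 2^\ell)\leq am_\ell$. Inserting this in (\ref{eq:rec}) proves (\ref{eq:key2}).\hfill$\Box$\medskip

\noindent\textbf{Proof of Proposition \ref{prop:auction}:} Once the auction settles, the edges supplied by Proposition \ref{prop:bounded} contribute at most $C\Psi(r)$ to $\E[N(r)]$. By summation by parts, they contribute at most $CI(w)$ to the cost in (i). An auction edge from a high vertex $x$ to a red vertex $y$ has $\mu(x)\geq\mu(y)$. So, by (\ref{eq:mtp}), for any non-negative cost the expected cost of the auction edges with red endpoint $o$ is at most that of those with high endpoint $o$. It is thus enough to consider the stubs at $o$.

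For (i), normalize so that $w(0)=1$, and let $r_\ell=\max\{r:w(r)\leq 2^\ell\}$. Then $r_\ell\leq s$ if and only if $2^\ell<w(s+1)$, so
$$
\sum_\ell2^\ell\Psi(r_\ell)=\sum_{s\geq 0}\big(\Psi(s)-\Psi(s+1)\big)\sum_{\ell:\,r_\ell\leq s}2^\ell\leq 2\sum_{s\geq 0}\big(\Psi(s)-\Psi(s+1)\big)w(s+1)\leq CI(w).
$$
By (\ref{eq:key1}), $\Lambda\leq CI(w)$ after any number of rounds. Monotone convergence and (\ref{eq:price}) show that the auction settles. A stub with final rank $\ell$ gives an edge with $w(|e|)\leq 2^\ell$, so the expected cost of the stubs at $o$ is at most $CI(w)$.

For (ii), choose $0=\ell_0<\ell_1<\ldots$ with $8^{-(\ell_{r+1}-\ell_r)}\leq\Psi(r)$, and let $r_\ell=r$ for $\ell_r\leq\ell<\ell_{r+1}$. Iterating (\ref{eq:key2}) over this range gives
$$
m_{\ell_{r+1}}\leq\big(\varepsilon+\tfrac87C_1\big)\Psi(r)
$$
after any number of rounds. Together with (\ref{eq:price2}), this shows that the auction settles. A stub can give an edge longer than $r$ only if its final rank is at least $\ell_{r+1}$, and (ii) follows.\hfill$\Box$\medskip

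\noindent To deduce the theorems, we need to express $\Psi$ in terms of moments.

\begin{lemma}\label{lemma:moments}
For every $\beta\geq 1$, we have $\Psi(r)\leq C_\beta\,\E[D\min\{1,D/V(r)\}^\beta]$. If $\varphi$ is a gauge with $\E[D\varphi(D)]<\infty$, then $I(\varphi\circ V)<\infty$.
\end{lemma}

\noindent\textbf{Proof:} Let $n=V(r)$. By (\ref{eq:growth}), the second term of $\Psi(r)$ is at most $Cn^{-\beta}$, which is enough since $P(D\geq 1)>0$. Put $Y=D\ind\{D\leq n\}$. The first term is at most
$$
\E[D\ind\{D>n\}]+\kappa^{1-2\beta}\,\E\big[|\bar Y_n-\E[Y]|^{2\beta}\big].
$$
By the inequality of Rosenthal (1970),
$$
\E\big[|\bar Y_n-\E[Y]|^{2\beta}\big]\leq C\,\E\big[Y(Y/n)^{2\beta-1}\big]+C\big(\E[Y^2/n]\big)^\beta.
$$
Both terms are at most $C\,\E[Y(Y/n)^\beta]$, the first since $Y\leq n$ and the second by H\"{o}lder's inequality. This proves the first claim.

For the second, take $\beta$ with $2^\beta>K$, and fix an integer $k\geq 1$. Split the sum
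$$
\sum_r\big(\varphi(V(r+1))-\varphi(V(r))\big)\min\{1,k/V(r)\}^\beta
$$
into the ranges $V(r)\leq 2k$ and $2^ik<V(r)\leq 2^{i+1}k$, $i\geq 1$. The increments telescope in each range and $V(r+1)\leq V(1)V(r)$, so the sum is at most
$$
\sum_{i\geq 0}2^{-i\beta}\varphi\big(2^{i+1}V(1)k\big)\leq C\varphi(k).
$$
Multiplying by $kP(D=k)$ and summing over $k$ gives $I(\varphi\circ V)\leq\varphi(1)+C\,\E[D\varphi(D)]$.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{th:main}:} Necessity is (\ref{eq:lower}). If $\E[D\varphi(D)]<\infty$, then $\E[D]<\infty$, and the case $\E[D]=0$ is trivial. Otherwise $w=\varphi\circ V+w_0$ is a weight by Lemma \ref{lemma:moments}, and Proposition \ref{prop:auction}(i) applies. The statement about $T$ is the case $\varphi=R$.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{th:tail}:} Again we may assume that $\E[D]>0$. By Lemma \ref{lemma:moments} and summation by parts, the two moment statements follow from (\ref{eq:psi}). For unimodular $G$, Proposition \ref{prop:auction}(ii) gives (\ref{eq:psi}) and the factor claim.

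For general $G$, fix $n$ and consider the set of vectors $(\E[N(r)])_{r=0}^n$ obtained from all models. It is convex, since a mixture of models is a model. We claim that it meets the open convex set $\{v:v_r<2C_0\Psi(r)\mbox{ for }0\leq r\leq n\}$. If not, a separating hyperplane gives numbers $\lambda_r\geq 0$, not all zero, such that every model has
$$
\sum_{r\leq n}\lambda_r\E[N(r)]\geq 2C_0\sum_{r\leq n}\lambda_r\Psi(r)>0.
$$
But Proposition \ref{prop:auction}(i), with $w(s)=\sum_{r\leq n}\lambda_r\ind\{s>r\}+tw_0(s)$, gives a model in which the left side is at most $C_0\sum_{r\leq n}\lambda_r\Psi(r)+C_0tI(w_0)$. This is a contradiction for small $t>0$.

So there are models $H_n$ with $\E[N(r)]\leq 2C_0\Psi(r)$ for $r\leq n$. Let $H$ be a subsequential weak limit, in the product topology on sets of edges. It is an invariant simple graph. The number of edges at $o$ with length in $(r,s]$ is bounded and continuous, so $H$ satisfies the same bound for all $r$. Finally, fix $r$. The degrees counted over edges of length at most $r$ converge jointly in law. At each vertex, they differ from the true degree with probability at most $2C_0\Psi(r)$, both in $H$ and in $H_n$ for $n\geq r$. Letting $r\to\infty$ shows that the degrees of $H$ are iid with distribution $F$.\hfill$\Box$

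\section{Factor models}

\noindent The only global randomness in the auction model is the coin that selects a solution of (\ref{eq:parity}). We now decide when it can be avoided. On a graph with two ends, the expected number of edges of an invariant graph that cross a given boundary between blocks is at most
\begin{equation}\label{eq:cross}
|X_0|\sum_{j\geq 0}\E\big[\#\{\mbox{edges at $o$ of $d'$-length}>j\}\big]\leq C\,\E[T].
\end{equation}

\noindent\textbf{Proof of Theorem \ref{th:factor}:} The case $\E[D]=0$ is trivial. If (a) holds, the model in the proof of Theorem \ref{th:main} is a factor model. So assume that $G$ has two ends, and put $w=\varphi\circ V$. For sufficiency we keep the auction edges of that model, which have finite mean $w$-cost, and change only the transfers.\medskip

\noindent\emph{Sufficiency of (b).} Choose $1=n_0<n_1<\ldots$ with $\sum_k\varphi(n_k)/n_k<\infty$. Using fresh labels, let $Z_k$ be a maximal set of blocks at mutual $d'$-distances at least $n_k$. A given block is in $Z_k$ with probability at most $1/n_k$, so there is a largest $k=k(x)$ for which the block of $x$ is in $Z_k$. The $d'$-distance $j(x)$ from $x$ to $Z_{k+1}$ satisfies $1\leq j(x)<n_{k+1}$. Walk from the block of $x$ towards a nearest block of $Z_{k+1}$ until another block of $Z_k\cup Z_{k+1}$ is met, and let $g(x)$ be a vertex there. Then $g(x)$ has either a larger $k$, or the same $k$ and a smaller $j$. Thus $h(x)=n_1+\ldots+n_{k(x)+1}-j(x)$ satisfies $h(g(x))>h(x)$. Moreover $d'(x,g(x))\leq 2n_{k(x)}$, so
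$$
\E\big[w(d(o,g(o)))\big]\leq C\sum_k\varphi(n_k)/n_k<\infty.
$$
By (\ref{eq:mtp}), each vertex has finitely many preimages under $g$. We can therefore define targets and transfers from $h$ and $g$ as in the proof of Proposition \ref{prop:bounded}. Properties 1--3 hold, and we obtain a factor model.

It remains to bound the cost, since targets need no longer be adjacent. Let $\Delta(x)$ be the $d$-diameter of the cell of $x$. An edge drawn in a cell $A'$ is no longer than the diameter of $A'$ plus the distances from its two ends to $A'$. A vertex transferred from $A$ is within distance $\Delta(x_A)+d(x_A,g(x_A))$ of $A'$. As $V$ has linear growth, $w(s+t)\leq C(w(s)+w(t))$. So the edges drawn in $A'$ have total cost at most
$$
C\sum_{x\in A'}w(\Delta(x))+C\sum_{x:\,g(x)\in A'}\Big(w(\Delta(x))+w(\Delta(g(x)))+w(d(x,g(x)))\Big).
$$
By (\ref{eq:mtp}), their expected cost per vertex is at most
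$$
C\,\E\big[w(\Delta(o))+w(\Delta(g(o)))+w(d(o,g(o)))\big].
$$
Since $g$ is independent of the cells, the first two terms have the same mean. It is finite by Lemma \ref{lemma:cells}, because $w$ grows at most polynomially.\medskip

\noindent\emph{Sufficiency of (c).} We may assume that (b) fails. Then $w(r)\geq cr$, so the auction edges have finite mean total length per vertex. By (\ref{eq:cross}), the number $b_i$ of auction edges crossing the boundary between the cells $A_i$ and $A_{i+1}$ is finite. The total original degree of $A_i$ is even. Hence $\sigma_i$ has the same parity as the number of auction edges with exactly one end in $A_i$, and so the same parity as $b_{i-1}+b_i$. Thus $t_i=b_i\bmod 2$ solves (\ref{eq:parity}). This solution is determined equivariantly, and we use it in place of the one chosen by the coin.\medskip

\noindent\emph{Necessity.} Suppose that (b) fails and that a factor model has $\E[T_\varphi]<\infty$. Then $\E[T]<\infty$, so the number of edges crossing the boundary between $X_n$ and $X_{n+1}$ is finite. Let $S_n=1$ if it is even and $S_n=-1$ if it is odd. Define $\eta_n=\pm1$ in the same way from the total degree of $X_n$. The $\eta_n$ are iid and $S_{n-1}S_n=\eta_n$, so
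$$
S_0S_n\,\eta_1\cdots\eta_n=1.
$$
Let $Y_n$ be the conditional expectation of $S_n$ given the degrees and labels in $X_{n-k},\ldots,X_{n+k}$. Since the model is a factor, $k$ can be chosen so that $\E|S_0-Y_0|\leq 1/4$. By translation invariance the same bound holds for every $n$. With $\theta=\E[\eta_1]$, independence now gives, for all $n>2k$,
$$
\tfrac12\leq\E[Y_0Y_n\eta_1\cdots\eta_n]=\E[Y_0\eta_1\cdots\eta_k]\;\theta^{\,n-2k-1}\;\E[Y_n\eta_{n-k}\cdots\eta_n].
$$
The first and last factors on the right do not depend on $n$. This forces $\theta=1$, which is (c).\hfill$\Box$

\section*{References}

\noindent Abels, H. (1974): Specker-Kompaktifizierungen von lokal kompakten topologischen Gruppen, \emph{Math. Z.} \textbf{135}, 325-361.\medskip

\noindent Benjamini, I., Lyons, R., Peres, Y. and Schramm, O. (1999): Group-invariant percolation on graphs, \emph{Geom. Funct. Anal.} \textbf{9}, 29-66.\medskip

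\noindent Bertsekas, D.P. (1988): The auction algorithm: a distributed relaxation method for the assignment problem, \emph{Ann. Oper. Res.} \textbf{14}, 105-123.\medskip

\noindent Conley, C.T., Gaboriau, D., Marks, A.S. and Tucker-Drob, R.D. (2021): One-ended spanning subforests and treeability of groups, arXiv:2104.07431.\medskip

\noindent Deijfen, M. (2009): Stationary random graphs with prescribed iid degrees on a spatial Poisson process, \emph{Electr. Commun. Probab.} \textbf{14}, 81-89.\medskip

\noindent Deijfen, M. and Jonasson, J. (2006): Stationary random graphs on $\Z$ with prescribed iid degrees and finite mean connections, \emph{Electr. Commun. Probab.} \textbf{11}, 336-346; arXiv:1509.06994.\medskip

\noindent Deijfen, M. and Meester, R. (2006): Generating stationary random graphs on $\Z$ with prescribed i.i.d.\ degrees, \emph{Adv. Appl. Probab.} \textbf{38}, 287-298.\medskip

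\noindent Erd\H{o}s, P. and Gallai, T. (1960): Graphs with prescribed degrees of vertices (in Hungarian), \emph{Mat. Lapok} \textbf{11}, 264-274.\medskip

\noindent Gale, D. and Shapley, L.S. (1962): College admissions and the stability of marriage, \emph{Amer. Math. Monthly} \textbf{69}, 9-15.\medskip

\noindent Grigorchuk, R. (2026): On the reduction of GAP Conjecture to certain classes of groups and around, arXiv:2611.16279.\medskip

\noindent Hoffman, C., Holroyd, A.E. and Peres, Y. (2006): A stable marriage of Poisson and Lebesgue, \emph{Ann. Probab.} \textbf{34}, 1241-1272.\medskip

\noindent Holroyd, A.E., Pemantle, R., Peres, Y. and Schramm, O. (2009): Poisson matching, \emph{Ann. Inst. Henri Poincar\'{e} Probab. Stat.} \textbf{45}, 266-287.\medskip

\noindent Jonasson, J. (2009): Invariant random graphs with iid degrees in a general geography, \emph{Probab. Theory Related Fields} \textbf{143}, 643-656.\medskip

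\noindent Kavitha, T. (2014): A size-popularity tradeoff in the stable marriage problem, \emph{SIAM J. Comput.} \textbf{43}, 52-71.\medskip

\noindent Kir\'{a}ly, Z. (2011): Better and simpler approximation algorithms for the stable marriage problem, \emph{Algorithmica} \textbf{60}, 3-20.\medskip

\noindent Kr\"{o}n, B. and M\"{o}ller, R.G. (2008): Analogues of Cayley graphs for topological groups, \emph{Math. Z.} \textbf{258}, 637-675.\medskip

\noindent Luby, M. (1986): A simple parallel algorithm for the maximal independent set problem, \emph{SIAM J. Comput.} \textbf{15}, 1036-1053.\medskip

\noindent Lyons, R. and Nazarov, F. (2011): Perfect matchings as IID factors on non-amenable groups, \emph{European J. Combin.} \textbf{32}, 1115-1125.\medskip

\noindent Lyons, R. and Peres, Y. (2016): \emph{Probability on Trees and Networks}, Cambridge University Press.\medskip

\noindent Rosenthal, H.P. (1970): On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, \emph{Israel J. Math.} \textbf{8}, 273-303.\medskip

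\noindent Spinka, Y. and Yakir, O. (2026): Optimal factor matchings for point processes on non-amenable unimodular graphs, arXiv:2601.08983.\medskip

\noindent Woess, W. (2000): \emph{Random Walks on Infinite Graphs and Groups}, Cambridge University Press.

\end{document}
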